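\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\sr}{sr}

\title{The homological estimate for the entropy\\ of a free group automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stretch factor of a free group automorphism is at least the spectral
radius of its action on the homology of any finite index subgroup. For a
pseudo-Anosov map McMullen proved a dichotomy: either some finite cover
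realizes the stretch factor, or all finite covers miss it by a definite
amount. We determine when this holds for free groups. It holds for every
fully irreducible automorphism. The stretch factor is realized, already in
index at most two, if the attracting lamination has no ideal polygon with an
odd number of sides, and otherwise there is an explicit gap. The dichotomy
also holds for all automorphisms in rank at most three. It fails in every
rank from four on, where we give an automorphism whose stretch factor is
approached by finite covers but realized by none.
\end{abstract}

\section{Introduction}

The basic dynamical invariant of an outer automorphism $\varphi$ of the free
group $F=F_n$ is its \emph{stretch factor}
\[
  \lambda(\varphi)=\sup_{g\in F}\ \limsup_{k\to\infty}\|\varphi^k(g)\|^{1/k},
\]
where $\|\cdot\|$ is cyclically reduced word length. Its logarithm is the
\emph{entropy} of $\varphi$. The action on the abelianization of $F$ gives a
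lower bound for $\lambda(\varphi)$ which is easy to compute, but letters may
cancel in homology without cancelling in $F$, and the bound is often poor.

Some of this cancellation disappears in a finite cover. If $K\le F$ has finite
index, choose an automorphism $\Phi$ which represents a positive power
$\varphi^m$ and preserves $K$. Let $\rho(\varphi,K)$ be the $m$-th root of the
spectral radius of $\Phi$ on $H_1(K;\C)$. Then
\begin{equation}\label{estimate}
  \lambda(\varphi)\ \ge\ \sigma(\varphi):=\sup_K\rho(\varphi,K).
\end{equation}
We call \eqref{estimate} the \emph{homological estimate}. It is \emph{sharp at
$K$} if $\rho(\varphi,K)=\lambda(\varphi)$, and it has a \emph{gap} if
$\sigma(\varphi)<\lambda(\varphi)$.

For surfaces, estimates of this kind go back to Fried \cite{Fr}. The stretch
factor of a pseudo-Anosov map is its spectral radius on homology exactly when
the invariant foliations are orientable (see \cite[Section 4]{BB}). McMullen
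\cite{McM} showed that nothing further is gained by taking a limit over finite
covers. If all interior singularities have even order then the estimate is
sharp in a finite cover, and if one of them has odd order then there is a gap.
His proof is complex-analytic. Liu \cite{Liu} and Hadari \cite{Had} later
proved his conjecture that $\sigma>1$.

Less has been known for free groups. Piggott \cite{Pig} showed that finite
index subgroups detect the degree of polynomial growth, and Hadari \cite{Had}
showed that $\sigma(\varphi)>1$ when $\varphi$ is fully irreducible. The
closest result to ours is that of Dowdall, Gupta and Taylor \cite{DGT}: for a
fully irreducible $\varphi$ the estimate is sharp at $K=F$ if and only if
$\varphi$ is orientable. To our knowledge it has remained open which fully
irreducible automorphisms satisfy $\sigma=\lambda$, and whether McMullen's
dichotomy is valid in $\Out(F_n)$. We answer both questions.

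An \emph{odd polygon} in a lamination of $F$ is a cyclic sequence of an odd
number of points of $\partial F$ in which any two consecutive points are the
ends of a leaf.

\begin{theorem}\label{intro1}
Let $\varphi\in\Out(F_n)$ be fully irreducible, $n\ge2$. If the attracting
lamination of $\varphi$ has no odd polygon, then the homological estimate is
sharp at a subgroup of index at most two. If it has an odd polygon, then
there is a gap.
\end{theorem}

The criterion can be read off from a train track map, and the gap is bounded
below in terms of $n$ and $\lambda(\varphi)$ alone
(Theorem~\ref{irreducible}). In rank at least three a random automorphism has
a gap (Corollary~\ref{random}). For reducible automorphisms the analogy with
surfaces breaks down.

\begin{theorem}\label{intro2}
If $n\le3$ and $\varphi\in\Out(F_n)$, then the homological estimate either is
sharp at some finite index subgroup or has a gap. For every $n\ge4$ there is a
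$\varphi\in\Out(F_n)$ with
\[
  \sigma(\varphi)=\lambda(\varphi)=3+\sqrt{10}
\]
and $\rho(\varphi,K)<\lambda(\varphi)$ for every finite index subgroup $K$.
\end{theorem}

The proofs rest on two things. The first is an identity
(Lemma~\ref{variance}) which expresses the growth lost to cancellation in a
finite cover as a sum of squares. The second is a subset $O\subset F$ attached
to an exponentially growing stratum, which records the obstructions to
orienting it. If $O$ contains the identity, the stratum loses a definite
amount in all covers. It loses nothing in some cover exactly when the identity
lies outside the profinite closure of $O$. So the dichotomy holds whenever $O$
is closed, and our example is built so that $O$ is not.

\section{Preliminaries}

\subsection{Conventions}\label{conv}
We write $\sr$ for spectral radius, $o(d)$ for the initial vertex of an
oriented edge $d$, and $\bar d$ for its reverse. If $G$ is a graph with
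fundamental group $F$ and $K\le F$, then $G_K$ is the corresponding connected
cover.

Any two automorphisms used to define $\rho(\varphi,K)$ have positive powers
which differ by conjugation by an element of $K$, so $\rho(\varphi,K)$ is well
defined. If $K'\le K$ then $H_1(K';\C)\to H_1(K;\C)$ is onto, and so
$\rho(\varphi,K')\ge\rho(\varphi,K)$. The supremum in \eqref{estimate} may
therefore be taken over characteristic subgroups. Replacing $\varphi$ by
$\varphi^m$ raises $\lambda$, $\rho$ and $\sigma$ to the $m$-th power, so we
may pass to powers when deciding sharpness or the existence of a gap. If
$\lambda(\varphi)=1$ the estimate is sharp at $F$. From now on we assume
$\lambda:=\lambda(\varphi)>1$.

\subsection{Relative train tracks and tiles}\label{rtt}
Let $f:G\to G$ be a homotopy equivalence of a finite connected graph which
represents $\varphi$, sending vertices to vertices and edges to nontrivial
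edge paths. We always write $f^k(e)$ for the path obtained by repeated
substitution, \emph{without} reduction. Suppose that
$\emptyset=G_0\subset\dots\subset G_s=G$ are invariant subgraphs. The
\emph{stratum} $H_r$ consists of the edges of $G_r$ not in $G_{r-1}$. For
$e,e'\in H_r$, the entry $M_r(e,e')$ of its transition matrix is the number of
times $f(e)$ crosses $e'$ in either direction. Put $\lambda_r=\sr(M_r)$.

After passing to a power of $\varphi$, we may choose $f$ and the filtration so
that:
\begin{itemize}
\item[(R1)] if $\lambda_r>1$, then $M_r$ is primitive;
\item[(R2)] if $\lambda_r>1$ and $e\in H_r$, then no edge of $H_r$ is
  cancelled when $f^k(e)$ is reduced;
\item[(R3)] $\lambda=\max_r\lambda_r$.
\end{itemize}
To obtain this, take a relative train track map \cite[Theorem 5.12 and Lemma
5.8]{BH}, replace it by an iterate, and split each exponentially growing
stratum into its primitive blocks (see also \cite[Section 3.1]{BFH00}).

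A stratum $H=H_r$ is \emph{dominant} if $\lambda_r=\lambda$. Fix such a
stratum and write $M=M_r$ and $G^-=G_{r-1}$. A \emph{tile of level $k$} is a
path $f^k(d)$ with $d$ an oriented edge of $H$. Every edge of $H$ occurs in
the image of an edge of $H$, so each tile of level $k$ is a subpath of a tile
of level $k+1$. A \emph{turn} is a triple $(d,\beta,d')$ such that $d,d'$ are
oriented edges of $H$, $\beta$ is a possibly trivial path in $G^-$, and
$\bar d\beta d'$ is a subpath of a tile. We identify $(d,\beta,d')$ with
$(d',\bar\beta,d)$. The set of turns does not change when $f$ is replaced by
an iterate.

\subsection{The turn graph and the odd set}\label{odd}
The \emph{turn graph} $\D$ of $H$ has the oriented edges of $H$ as its
vertices. Its edges are of two kinds, and each is labelled by a path in $G$:
\begin{itemize}
\item for each edge $d$ of $H$, a \emph{flip} from $d$ to $\bar d$, labelled
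  $d$;
\item for each turn $(d,\beta,d')$, an edge from $d$ to $d'$, labelled
  $\beta$.
\end{itemize}
There may be loops, and there may be infinitely many edges. The graph $\D$ is
connected, because a tile of high level crosses every edge of $H$.

Concatenating labels takes a walk from $d$ to $d'$ to a path in $G$ from
$o(d)$ to $o(d')$. Fix a vertex $d_0$ and identify $F$ with
$\pi_1(G,o(d_0))$. Let $A\le F$ be the image of $\pi_1(\D,d_0)$, let $A^+$ be
the image of the closed walks of even length, and let $O=O_H$ be the image of
those of odd length. We call $O$ the \emph{odd set} of $H$. It is either empty
or a coset of $A^+$, and $A^+$ has index at most two in $A$.

If $X\to G$ is a cover, the lifts of the oriented edges of $H$ and of the
turns form a cover $\D(X)$ of $\D$. A \emph{parallel function} on $X$ is a
complex function $u$ on the vertices of $\D(X)$ which takes opposite values at
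the two ends of every edge. Equivalently, $u(\bar d)=-u(d)$ for all $d$, and
along each lifted tile $u$ has the same value on all the edges above $H$,
oriented as the tile crosses them.

\begin{lemma}\label{bip}
If $K$ is normal in $F$, then $G_K$ carries a nonzero parallel function if and
only if $O\cap K=\emptyset$.
\end{lemma}

\begin{proof}
There is a nonzero parallel function exactly when some component of $\D(G_K)$
is bipartite. Each component has a vertex above $d_0$, and it is bipartite if
and only if there is no closed walk of odd length at that vertex. A closed
walk at $d_0$ lifts to a closed walk exactly when its label lies in $K$.
\end{proof}

\section{Finite covers and parallel functions}

In this section $X=G_K$ is a finite cover to which $f$ lifts, and
$f':X\to X$ is a lift. Since $f$ is a homotopy equivalence, the pullback
$f^*X$ is a connected cover of the same degree as $X$. The map $X\to f^*X$
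induced by $f'$ is therefore an isomorphism, and $f'$ maps fibers bijectively
to fibers. In particular, as $\hat e$ runs through the lifts of an edge $e$,
the path $f'^k(\hat e)$ runs once through the lifts of $f^k(e)$.

Let $C_r$ be the space of functions $u$ on the oriented edges of $X$ above
$H_r$ with $u(\bar d)=-u(d)$. Define $J_r:C_r\to C_r$ by letting $(J_ru)(d)$
be the sum of the values of $u$ on the edges of $f'(d)$ which lie above $H_r$.

\begin{lemma}\label{chain}
The spectral radius of $f'^*$ on $C^1(X;\C)$ is equal to $\rho(\varphi,K)$,
and also to $\max_r\sr(J_r)$. Moreover $\sr(J_r)\le\lambda_r$.
\end{lemma}

\begin{proof}
The action on coboundaries comes from a self-map of the finite vertex set, so
its eigenvalues are zero or roots of unity. The quotient of $C^1$ by the
coboundaries is $H^1(X;\C)$, where $f'$ acts by an invertible integer matrix,
which has spectral radius at least one. This proves the first equality. The
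second holds because $f'^*$ is block triangular with diagonal blocks $J_r$.
Finally, the absolute row sums of $J_r^k$ are at most the row sums of $M_r^k$.
\end{proof}

Now let $H=H_r$ be dominant, and write $J=J_r$. Choose positive vectors
$\ell,w$ with
\[
  M\ell=\lambda\ell,\qquad w^{\mathsf T}M=\lambda w^{\mathsf T},\qquad
  \sum_{e\in H}w(e)\ell(e)=1,
\]
and regard them also as functions on oriented edges and on their lifts. Put
$Tu=J(\ell u)/(\lambda\ell)$, so that $T$ is conjugate to $J/\lambda$. Give
$C_r$ the norm
\[
  \|u\|^2=\sum_e w(e)\ell(e)\,|u(e)|^2,
\]
where $e$ runs over the edges of $X$ above $H$, each taken with one
orientation. For such an edge let $d^e_1,d^e_2,\dots$ be the successive edges
of $f'^k(e)$ above $H$, and set $q^e_i=\ell(d^e_i)/(\lambda^k\ell(e))$. Then
$\sum_iq^e_i=1$ and $(T^ku)(e)=\sum_iq^e_iu(d^e_i)$.

\begin{lemma}\label{variance}
For all $u\in C_r$ and $k\ge1$,
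\begin{equation}\label{var}
  \|u\|^2-\|T^ku\|^2=\sum_e w(e)\ell(e)\sum_{i<j}q^e_iq^e_j\,
  |u(d^e_i)-u(d^e_j)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For each $e$ the inner sum is a variance, equal to
$\sum_iq^e_i|u(d^e_i)|^2-|(T^ku)(e)|^2$. It remains to check that
\[
  \sum_e w(e)\ell(e)\sum_iq^e_i|u(d^e_i)|^2=\|u\|^2 .
\]
Consider one occurrence of an edge $e'$ in a tile of $G$. In the lifts of that
tile, this occurrence runs once through the lifts of $e'$. Hence the
coefficient of $|u(\hat e')|^2$ on the left, for any lift $\hat e'$, is
\[
  \lambda^{-k}\sum_{e\in H}w(e)M^k(e,e')\ell(e')=w(e')\ell(e').\qedhere
\]
\end{proof}

The next statement is a form of the equality case in Wielandt's comparison
theorem \cite{Wie}. It extends to arbitrary strata and covers the orientability
criteria of \cite[Section 4]{BB} and \cite{DGT}.

\begin{proposition}\label{sharp}
Let $K$ be any finite index subgroup of $F$. The homological estimate is sharp
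at $K$ if and only if $G_K$ carries a nonzero parallel function for some
dominant stratum.
\end{proposition}

\begin{proof}
Passing to an iterate changes neither condition, so we may assume that $f$
lifts to $G_K$. By Lemma~\ref{chain}, sharpness means that $\sr(T)=1$ for some
dominant stratum. If $u$ is an eigenvector of $T$ with eigenvalue of modulus
one, then the right side of \eqref{var} vanishes for every $k$. So $u$ is
constant along all lifted tiles, that is, parallel. Conversely, if $u\neq0$ is
parallel then $\|T^ku\|=\|u\|$ for every $k$, which forces $\sr(T)=1$.
\end{proof}

\section{Entropy gaps and odd loops}

If the odd set contains the identity, then one and the same obstruction to
being parallel is present at every point of every cover. We turn this into a
uniform estimate by summing along odd loops, as in the bound of Diaconis and
Stroock \cite{DS} for the least eigenvalue of a Markov chain.

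Suppose that $1\in O_H$. As $\D$ is connected and has finitely many vertices,
there are integers $p,k\ge1$ with the following property.
\begin{itemize}
\item[$(*)$] At every vertex of $\D$ there is a closed walk of odd length at
  most $p$, whose label is null-homotopic in $G$, and whose turns all occur in
  tiles of level $k$.
\end{itemize}
Let $\kappa>0$ be the least of the coefficients $w(e)\ell(e)q^e_iq^e_j$ in
\eqref{var} for this $k$. It does not depend on the cover.

\begin{lemma}\label{gap}
If $(*)$ holds, then on every finite cover to which $f$ lifts,
\[
  \sr(J)\le\lambda\left(1-\frac{4\kappa}{p^2}\right)^{1/2k}.
\]
\end{lemma}

\begin{proof}
Let $u\in C_r$ and $\mathcal E=\|u\|^2-\|T^ku\|^2$. For a vertex $d$ and an
edge $\varepsilon$ of $\D$ put
\[
  |u|_d^2=\sum_{\hat d}|u(\hat d)|^2,\qquad
  |u|_\varepsilon^2=\sum_{\hat\varepsilon}|u(\hat\varepsilon_-)+u(\hat\varepsilon_+)|^2 ,
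\]
where the sums are over lifts to $\D(X)$ and $\hat\varepsilon_\pm$ are the ends
of $\hat\varepsilon$. If $\varepsilon$ is a flip then $|u|_\varepsilon=0$. If
$\varepsilon$ is a turn in a tile of level $k$, then its lifts contribute
distinct terms to \eqref{var}, so $\kappa|u|_\varepsilon^2\le\mathcal E$.

Take the closed walk at $d$ given by $(*)$, of odd length $t\le p$. Its label
is null-homotopic, so its lift $\hat d=\hat d_0,\hat d_1,\dots,\hat d_t$ at any
$\hat d$ is closed. Since $t$ is odd,
\[
  2u(\hat d)=\sum_{i=0}^{t-1}(-1)^i\bigl(u(\hat d_i)+u(\hat d_{i+1})\bigr).
\]
As $\hat d$ runs through the lifts of $d$, each step of the lifted walk runs
once through the lifts of the corresponding edge of $\D$. The triangle
inequality in $\ell^2$ gives $2|u|_d\le p\sqrt{\mathcal E/\kappa}$. Therefore
\[
  \|u\|^2=\sum_{e\in H}w(e)\ell(e)\,|u|_e^2\le\frac{p^2}{4\kappa}\,\mathcal E ,
\]
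which says that $\|T^k\|^2\le1-4\kappa/p^2$.
\end{proof}

Write $\overline O$ for the closure of $O$ in the profinite topology of $F$.

\begin{theorem}\label{main}
Let $f$ be a representative of $\varphi$ as in Section~\ref{rtt}.
\begin{enumerate}
\item The homological estimate is sharp at some finite index subgroup if and
  only if $1\notin\overline{O_H}$ for some dominant stratum $H$.
\item If $1\in O_H$ for every dominant stratum $H$, then there is a gap.
\item If the group $A$ of every dominant stratum is finitely generated, then
  the estimate either is sharp at some finite index subgroup or has a gap.
\end{enumerate}
\end{theorem}

\begin{proof}
Sharpness passes to smaller subgroups, so in (1) we need only consider normal
ones. Now $1\notin\overline O$ means that $O\cap K=\emptyset$ for some normal
$K$ of finite index, and (1) follows from Lemma~\ref{bip} and
Proposition~\ref{sharp}.

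For (2), note that $f$ lifts to $G_K$ for every characteristic $K$.
Lemma~\ref{gap} bounds $\sr(J_r)$ away from $\lambda$ for the dominant strata,
uniformly in $K$. For the finitely many other strata
$\sr(J_r)\le\lambda_r<\lambda$. Apply Lemma~\ref{chain}.

In (3) the group $A^+$ is also finitely generated, and so it is closed in $F$
by the theorem of M.~Hall \cite{Hall}. Hence $O=\overline O$, and one of (1)
and (2) applies.
\end{proof}

\section{The homological estimate for fully irreducible automorphisms}

Recall that $\varphi$ is \emph{fully irreducible} if no positive power of it
preserves the conjugacy class of a nontrivial proper free factor. Such a
$\varphi$ is represented by a train track map $f:G\to G$ with primitive
transition matrix, on a graph with at most $3n-3$ edges \cite[Theorem 1.7 and
its proof]{BH}. There is then a single stratum $H=G$, all tiles are reduced,
and every turn has trivial label. Deleting the flips from $\D$ leaves the
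\emph{local Whitehead graphs} $W(v)$, one for each vertex $v$ of $G$; the
vertices of $W(v)$ are the edges $d$ with $o(d)=v$. The map $Df$ which sends
$d$ to the first edge of $f(d)$ takes turns to turns.

The leaves of the \emph{attracting lamination} $\Lambda$ are the lines in the
universal cover $\widetilde G$ all of whose finite subpaths lie in lifted
tiles. Regarded as a set of pairs of points of $\partial F$, it depends only
on $\varphi$ \cite{BFH97}. The following theorem contains
Theorem~\ref{intro1}.

\begin{theorem}\label{irreducible}
Let $\varphi$ be fully irreducible, represented by a train track map as above
on a graph with $E$ edges. The following are equivalent:
\begin{itemize}
\item[(a)] $\sigma(\varphi)=\lambda$;
\item[(b)] the homological estimate is sharp at a subgroup of index at most
  two;
\item[(c)] every local Whitehead graph of $f$ is bipartite;
\item[(d)] $\Lambda$ has no odd polygon.
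\end{itemize}
If they fail, then
\begin{equation}\label{explicit}
  \sigma(\varphi)\le\lambda\left(1-\frac{1}{36\,E^5\,\lambda^{8E^2}}\right).
\end{equation}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Assume (c), and choose a function $\gamma$ from
oriented edges to $\{\pm1\}$ with opposite values on the two edges of every
turn. Put $\eta(d)=-\gamma(d)\gamma(\bar d)$. Form the double cover of $G$
with vertices $(v,\pm1)$ in which $d$ lifts to an edge from $(o(d),s)$ to
$(o(\bar d),\eta(d)s)$. Give this lift the value $s\gamma(d)$. Its reverse
then has the value $\eta(d)s\gamma(\bar d)=-s\gamma(d)$, and the two edges of
a lifted turn have opposite values. So we have a nowhere zero parallel
function. Restricting to a component and applying Proposition~\ref{sharp}
gives (b).

This function pulls back to a parallel function $u$ on $\widetilde G$ with
values $\pm1$, which is constant along each oriented leaf. If $\xi$ is an end
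of a leaf, then $u$ is eventually constant along any ray towards $\xi$. Colour
$\xi$ by this constant. The two ends of a leaf receive opposite colours, so
(d) holds.

Now suppose that (c) fails. Choose $N\ge1$ so that $(Df)^N$ is idempotent, and
apply it to an odd cycle in some $W(v)$. We get a closed walk $d_1,\dots,d_t$
of odd length in a local Whitehead graph such that $f^N(d_i)$ begins with
$d_i$ for each $i$. The paths $f^{jN}(d_i)$ increase to a ray $R_i$. Since
$\bar d_id_{i+1}$ lies in a tile, so does $f^{jN}(\bar d_id_{i+1})$ for every
$j$. If we lift all the rays at one vertex of $\widetilde G$, the lines
$\bar R_iR_{i+1}$ are therefore leaves, and they form an odd polygon. Thus (d)
fails.

It remains to prove \eqref{explicit} when (c) fails, since then (a) fails too.
The graph $\D$ has $2E$ vertices, and it contains an odd cycle with trivial
label. Joining any vertex to this cycle by a shortest path and returning the
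same way gives an odd closed walk of length at most $6E$ with null-homotopic
label. Let $\Theta_j$ be the set of turns in tiles of level $j$. These sets
increase, they satisfy $\Theta_{j+1}=\Theta_1\cup Df(\Theta_j)$, and they have
fewer than $2E^2$ elements. So all turns occur at level $2E^2$, and $(*)$
holds with $p=6E$ and $k=2E^2$.

If $M(e,e')>0$ then $\ell(e')\le\lambda\ell(e)$ and $w(e)\le\lambda w(e')$. By
irreducibility, the ratio of any two entries of $\ell$, or of $w$, is at least
$\lambda^{-E}$. It follows that $w(e)\ell(e)\ge\lambda^{-2E}/E$ and
$q^e_i\ge\lambda^{-k-E}$, so
\[
  \kappa\ge\lambda^{-2k-4E}/E\ge\lambda^{-8E^2}/E .
\]
Lemmas~\ref{chain} and~\ref{gap}, with the inequality
$(1-x)^{1/2k}\le1-x/2k$, now give \eqref{explicit}.
\end{proof}

\begin{example}
The substitution $a\mapsto b$, $b\mapsto c$, $c\mapsto ab^{-1}$ defines an
automorphism $\varphi$ of $F_3$. Its characteristic polynomial on homology is
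$t^3+t-1$, which has no root of unity among its roots. No power of the matrix
has a rational eigenvalue, and so $\varphi$ is fully irreducible. The turns on
the rose are the successive $Df$-images
\[
  \{\bar a,\bar b\},\ \{\bar b,\bar c\},\ \{\bar c,b\},\ \{b,c\},\ \{c,a\},\ \{a,b\}.
\]
None is degenerate, so this is a train track map. The last three turns form a
triangle, and hence there is a gap. The positive substitution with
$c\mapsto ab$ has the same stretch factor, and for it the estimate is sharp at
$F_3$.
\end{example}

\begin{corollary}\label{random}
Let $n\ge3$, and let $(\varphi_j)$ be the random walk on $\Out(F_n)$ driven by
a finitely supported measure whose support generates the group as a semigroup.
The probability that $\sigma(\varphi_j)<\lambda(\varphi_j)$ tends to one.
\end{corollary}

\begin{proof}
Kapovich, Maher, Pfaff and Taylor \cite{KMPT} proved that, with probability
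tending to one, $\varphi_j$ is an ageometric fully irreducible automorphism
whose ideal Whitehead graph is a union of triangles. This graph is nonempty,
and each component is represented by a graph whose vertices are points of
$\partial F$ and whose edges are leaves of $\Lambda$ \cite{HM}. So $\Lambda$
has an odd polygon.
\end{proof}

\section{The homological estimate for reducible automorphisms}

\subsection{Lower strata and separability}

When a dominant stratum lies above other strata, its turns carry labels in
$G^-$, and these labels may keep growing under iteration. The group $A$ can
then be infinitely generated, and Hall's theorem no longer applies. The next
theorem shows that this first matters in rank four. It contains
Theorem~\ref{intro2}.

\begin{theorem}\label{reducible}
\begin{enumerate}
\item Suppose that for each dominant stratum, every component of $G^-$ has
  trivial or cyclic fundamental group. Then the homological estimate either is
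  sharp at some finite index subgroup or has a gap.
\item The hypothesis of (1) always holds when $n\le3$.
\item For each $n\ge4$, the automorphism of Example~\ref{rank4} has
  $\sigma=\lambda=3+\sqrt{10}$, and the estimate is sharp at no finite index
  subgroup.
\end{enumerate}
\end{theorem}

We give two examples before the proof.

\subsection{Examples}

The first example shows that in rank three the index needed for sharpness is
unbounded. Large powers of two appear similarly for the Burau covers of
reducible braids \cite[Section 6]{BB}.

\begin{example}
Let $N$ be a power of two, and on the rose with petals $a,x,y$ define
\[
  f(a)=a,\qquad f(x)=x\,a^Nx^{-1}a^Ny,\qquad f(y)=x .
\]
The stratum $\{x,y\}$ is dominant, with $\lambda=1+\sqrt2$. In any tile the
letters of this stratum are alternately positive and negative, and consecutive
ones are separated by $a^{\pm N}$. Take the cyclic cover with vertex set
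$\Z/2N$ given by $a\mapsto1$ and $x,y\mapsto0$. The function with value
$e^{\pi iv/N}$ on the $x$-edge and on the $y$-edge at $v$ is parallel. So the
estimate is sharp at a subgroup of index $2N$.

Conversely, let $u\ne0$ be parallel on a finite cover, and let $U(v)$ be its
value on the $x$-edge starting at $v$. Then $U\neq0$, because every lift of
$y$ lies in a lift of $f(x)$. The subpath $x^{-1}a^Nx$ of $f^2(x)$ gives
$U(va^N)=-U(v)$. If $U(v)\ne0$, then $va^{jN}=v$ only for even $j$, so the
length of the $a$-orbit of $v$ is divisible by $2N$. Thus $2N$ is the least
index at which the estimate is sharp.
\end{example}

\begin{example}\label{rank4}
Let $B$ be free on $a,b$, and put $\alpha=a^2$ and $c=aba^{-1}$. Define an
automorphism $\Psi$ of $B$ by
\[
  \Psi(a)=a,\qquad\Psi(b)=\alpha\,b\,\alpha^{-2}.
\]
For $j\in\Z$ we have
\[
  b_j:=\Psi^j(b)=\alpha^jb\,\alpha^{-2j},\qquad
  c_j:=\Psi^j(c)=\alpha^jc\,\alpha^{-2j}.
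\]
Consider the three nontrivial elements
\[
  g_1=b,\qquad g_2=c^{-1}bc,\qquad g_3=c^{-1}c_1 .
\]
Extend $\Psi$ to $F_4=B*\langle x,y\rangle$ by
\begin{equation}\label{Phi}
  \Phi(x)=(xbx^{-1})\,g_1\,(xbx^{-1})\,g_2\,(xbx^{-1})\,g_3\,y,\qquad\Phi(y)=x .
\end{equation}
The image contains $B$ and $x$, and then also $y$, so $\Phi$ is an
automorphism. For $n>4$ let $\Phi$ fix the remaining generators. Let $\varphi$
be its outer class and $f$ the corresponding map of the rose.

The stratum $H=\{x,y\}$ has matrix
$\left(\begin{smallmatrix}6&1\\1&0\end{smallmatrix}\right)$, with eigenvalue
$3+\sqrt{10}$. Every other petal is a stratum with matrix $(1)$. Both $f(x)$
and $f(y)$ begin and end with letters of $H$, and $\Psi$ is injective. By
induction, consecutive letters of $H$ in a tile are separated by words which
are nontrivial in $B$. So (R2) holds, and the conjugacy class of $xb$ grows at
the rate $3+\sqrt{10}$. Thus $f$ satisfies (R1)--(R3), with
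$\lambda=3+\sqrt{10}$.

The example exploits a familiar feature of the Baumslag--Solitar group: an
element conjugate to its square has odd order in every finite quotient. Here
$g_1$ and $g_2$ will force $\alpha$ to act with odd period, while $g_3$ asks
for a sign which alternates along the orbit of $\alpha$. These requirements
are incompatible, but they can be met approximately, because $-1$ is a limit
of roots of unity of odd order. (The first non-separable subgroups in the
mapping torus of a linearly growing automorphism were found by Burns, Karrass
and Solitar \cite{BKS}.)
\end{example}

\subsection{Proof of Theorem~\ref{reducible}}

The first two lemmas deal with parts (1) and (2).

\begin{lemma}\label{fg}
If every component of $G^-$ has trivial or cyclic fundamental group, then $A$
is finitely generated.
\end{lemma}

\begin{proof}
Remove the flips from $\D$. What remains has finitely many components, and the
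labels in each of them lie in a single component of $G^-$ or at a single
vertex of $G$. The fundamental group of each piece therefore has cyclic or
trivial image in $F$. Since there are finitely many flips, $\pi_1(\D,d_0)$ is
generated by one conjugate of each of these fundamental groups and finitely
many further elements.
\end{proof}

\begin{lemma}\label{rank3}
If $n\le3$ and $H$ is dominant, then every component of $G^-$ has rank at most
one.
\end{lemma}

\begin{proof}
Suppose that a component $C$ has rank at least two. As $n\le3$ it is the only
such component, and as $f$ is injective on $\pi_1$ we have $f(C)\subset C$.
Extend a maximal tree of $C$ to a maximal tree $Y$ of $G$. At most one edge,
say $z$, lies outside $C\cup Y$. With a basepoint in $C$ and $B=\pi_1(C)$,
either $F=B$ or $F=B*\langle z\rangle$, and $f$ induces an automorphism $\Phi$
with $\Phi(B)\le B$. The group $\Phi(B)$ is a free factor of $F$, hence of $B$,
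and it has the same rank as $B$. So $\Phi(B)=B$.

If $z$ exists, then $\Phi(z)\in Bz^{\pm1}B$. To see this, write
$\Phi(z)=b'gb''$ with $b',b''\in B$ and $g$ a reduced word which begins and
ends with $z^{\pm1}$. Attach a loop reading $g$ to the rose of $B$ and fold.
The only folds identify an initial and a terminal segment of that loop. The
result is the rose of $F$, since $B$ and $g$ generate $F$, and this is possible
only if $g$ is a single letter.

Thus $\Phi$ does not increase the number of letters $z^{\pm1}$ in a reduced
word. Close up the paths of $G$ along $Y$. The closed-up image of a path under
$f$ differs from the $\Phi$-image of the closed-up path by one of finitely many
elements at each end. So applying $f$ to a reduced path and reducing increases
its number of crossings of $z$ by at most a constant. For $e\in H$, the
reduced form of $f^k(e)$ therefore crosses $z$ only $O(k)$ times.

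The graph $C\cup Y$ consists of $C$ with trees attached, so a reduced path in
it crosses each edge outside $C$ at most twice. Whether or not $z$ exists, the
reduced form of $f^k(e)$ thus contains $O(k)$ edges of $H$. By (R1) and (R2)
it contains exponentially many, a contradiction.
\end{proof}

For the rest of the section, $\Phi$, $\varphi$ and $f$ are those of
Example~\ref{rank4}.

\begin{lemma}\label{never}
We have $\rho(\varphi,K)<3+\sqrt{10}$ for every finite index subgroup $K$.
\end{lemma}

\begin{proof}
We may assume that $K$ is normal. The cover $G_K$ has vertex set $Q=F/K$, with
an edge from $v$ to $vs$ for each generator $s$. By Proposition~\ref{sharp} it
suffices to show that any parallel function $u$ on it is zero. Let $U(v)$ be
the value of $u$ on the $x$-edge starting at $v$. The group $F$ acts on the
left on functions $Z:Q\to\C$ by $(gZ)(v)=Z(vg)$.

The tile $f(x)$ contains $x^{-1}g_1x$, $x^{-1}g_2x$ and $x^{-1}g_3y$. For
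$j\ge1$ both $f^j(x)$ and $f^j(y)$ begin with $x$. So $f^{j+1}(x)$ contains
$x^{-1}f^j(g_i)x$ for $i=1,2,3$, and hence
\begin{equation}\label{rel}
  \Psi^j(g_i)\,U=-U .
\end{equation}
The image of $\Psi^j(g_i)$ in $Q$ is periodic in $j\in\Z$, because $\Psi$
permutes the finite set of homomorphisms $B\to Q$. Thus \eqref{rel} holds for
all $j\in\Z$.

Put $V=cU$. For $i=3$, equation \eqref{rel} reads $c_{j+1}U=-c_jU$, so
\begin{equation}\label{alt}
  c_jU=(-1)^jV .
\end{equation}
For $i=1$ it reads $b_jU=-U$. For $i=2$ it reads $b_jc_jU=-c_jU$, which by
\eqref{alt} is $b_jV=-V$.

Let $Z$ be either $U$ or $V$. Then $b\,\alpha^{-2j}Z=-\alpha^{-j}Z$ for all
$j$, and in particular $bZ=-Z$. So $\alpha^{-2j}Z=Z$ implies $\alpha^{-j}Z=Z$.
Since $Q$ is finite, $Z$ is periodic under $\alpha$, and we have shown that
its least period is odd. Choose an odd $j$ with $\alpha^jU=U$ and
$\alpha^jV=V$. Then
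\[
  c_jU=\alpha^jc\,\alpha^{-2j}U=\alpha^jV=V,
\]
whereas \eqref{alt} gives $c_jU=-V$. Hence $V=0$, and so $U=0$. Every lift of
$y$ lies in a lift of $f(x)$, so $u$ vanishes on the $y$-edges as well.
\end{proof}

\begin{lemma}\label{approach}
If $\zeta$ is a root of unity of odd order and $\mu$ is a root of
$\mu^2-6\mu+\zeta=0$, then $\sigma(\varphi)\ge|\mu|$.
\end{lemma}

\begin{proof}
Let $m$ be the order of $\zeta$. Define a representation $\pi$ of $F$ on the
vector space with basis $\be_i$, $i\in\Z/2m$, by
\[
  \pi(a)\be_i=\be_{i-1},\qquad
  \pi(b)\be_{4j}=-\be_{2j},\qquad
  \pi(b)\be_{4j+1}=\zeta^j\be_{2j+1}\qquad(j\in\Z/m),
\]
with all other generators acting trivially. Since $m$ is odd, $4j$ and $2j$
each run once through the even residues modulo $2m$. So $\pi(b)$ is well
defined and invertible. The image of $\pi$ is finite, as it consists of
monomial matrices whose nonzero entries are $2m$-th roots of unity.

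From $b_j=\alpha^jb\,\alpha^{-2j}$ and $c_j=ab_ja^{-1}$ we compute
\[
  \pi(b_j)\be_0=-\be_0,\qquad\pi(c_j)\be_0=\zeta^j\be_0 .
\]
So the group $L$ generated by $x$, $y$ and all the $b_j$ and $c_j$ acts on the
line $\C\be_0$ by a character $\chi$. For every $k$,
\[
  \chi(\Psi^kg_1)=\chi(\Psi^kg_2)=-1,\qquad\chi(\Psi^kg_3)=\zeta .
\]

Let $\omega$ be the crossed homomorphism, $\omega(gh)=\omega(g)+\pi(g)\omega(h)$,
with $\omega(y)=\be_0$, $\omega(x)=\mu\be_0$, and value zero on the other
generators. It vanishes on $B$ and maps $L$ into $\C\be_0$. Put
$y_k=\Phi^k(y)$, so that $y_0=y$ and $y_1=x$. Applying $\Phi^k$ to \eqref{Phi}
gives
\[
  y_{k+2}=P\,\Psi^k(g_1)\,P\,\Psi^k(g_2)\,P\,\Psi^k(g_3)\,y_k,
  \qquad P=y_{k+1}\,b_k\,y_{k+1}^{-1}.
\]
By induction all the $y_k$ lie in $L$. We have $\chi(P)=-1$ and
\[
  \omega(P)=\bigl(1-\chi(b_k)\bigr)\,\omega(y_{k+1})=2\,\omega(y_{k+1}).
\]
In the product for $y_{k+2}$, the part preceding each of the three factors $P$
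has character $1$, and the part preceding $y_k$ has character $-\zeta$.
Therefore
\[
  \omega(y_{k+2})=6\,\omega(y_{k+1})-\zeta\,\omega(y_k),
\]
and so $\omega(y_k)=\mu^k\be_0$ for all $k$.

Now choose a characteristic subgroup $K$ of finite index inside $\ker\pi$, and
let $f'$ be the lift of $f$ to $G_K$ which fixes the vertex $K$. Assign the
vector $\pi(g)\omega(s)$ to the edge labelled $s$ which starts at $gK$. This
is a vector-valued cochain $\theta$, and its sum along the lift at $K$ of any
word $h$ is $\omega(h)$. If $\hat y$ is the $y$-edge starting at $K$, it follows
that
\[
  \bigl((f'^*)^k\theta\bigr)(\hat y)=\omega(y_k)=\mu^k\be_0 .
\]
Taking the $\be_0$-coordinate, we see that $f'^*$ has spectral radius at least
$|\mu|$ on $C^1(G_K;\C)$. By Lemma~\ref{chain}, $\rho(\varphi,K)\ge|\mu|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reducible}]
Part (1) follows from Lemma~\ref{fg} and Theorem~\ref{main}(3), and part (2) is
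Lemma~\ref{rank3}. For part (3), let $\zeta$ tend to $-1$ through roots of
unity of odd order. Then $\mu=3+\sqrt{9-\zeta}$ tends to $3+\sqrt{10}$, so
$\sigma(\varphi)=\lambda(\varphi)$ by Lemma~\ref{approach} and
\eqref{estimate}. By Lemma~\ref{never} the supremum is not attained.
\end{proof}

\begin{remark}
By Theorem~\ref{main}, the odd set in Example~\ref{rank4} satisfies
$1\in\overline O\setminus O$. We have not determined whether this condition on
a dominant stratum always forces $\sigma=\lambda$. It is the only case which
Theorem~\ref{main} leaves undecided, and it cannot occur for fully irreducible
automorphisms or in rank at most three.
\end{remark}

\end{document}
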